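\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sch}{\operatorname{sch}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

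\begin{document}
\title{\textbf{Kostant's Formula, Supertrace Formula, and Orbit Lie Superalgebras without Symmetrizability}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be the generalized Kac-Moody superalgebra of an arbitrary Borcherds-Cartan matrix, symmetrizable or not. We prove Kostant's homology formula for all irreducible $\g$-modules with dominant integral highest weight. The case of a symmetrizable matrix and trivial coefficients was conjectured by Kang and Kwon. We deduce an unconditional supertrace formula for $\g$. We also show that the generalized characters of these modules and of Verma modules are given by the orbit Lie superalgebra, for automorphisms of any order that permute the simple roots and act arbitrarily on the simple root spaces. The Casimir operator is replaced by an analysis of the Bethe equations, which do not depend on the parities of the simple roots.
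\end{abstract}

\section{Introduction}

Character formulas for Kac-Moody algebras and their generalizations are usually proved with the Casimir operator, and so require a symmetrizable Cartan matrix. In that setting the Weyl-Kac formula was extended to Kac-Moody superalgebras \cite{K78}, generalized Kac-Moody algebras \cite{B88}, and generalized Kac-Moody superalgebras \cite{Ray}. {\it Kostant's homology formula} was extended in \cite{GL}, \cite{N92} and, for $osp(1|2n)$, in \cite{Co}. The characters twisted by a Dynkin diagram automorphism were expressed through {\it orbit Lie algebras} in \cite{FSS} and \cite{FRS}, and S. Naito gave a homological proof in \cite{N03}.

In \cite{KK}, S.-J. Kang and J.-H. Kwon expressed the supertraces of a group acting on a graded Lie superalgebra in terms of its homology. For symmetrizable generalized Kac-Moody superalgebras they conjectured a Kostant-type formula, and under this conjecture they obtained an explicit {\it supertrace formula} (\cite[Theorem 6.5]{KK}). For the same algebras they proved the orbit formula for Dynkin diagram automorphisms of finite order (\cite[Theorems 9.3 and 9.5]{KK}).

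Less is known without symmetrizability. For Kac-Moody algebras, S. Kumar \cite{Ku87} and O. Mathieu \cite{M88} proved the character formula for the maximal integrable highest weight modules, and Kumar computed their homology \cite{Ku90}. Recently H. Chen, Y. Su and Y. Yang \cite{CSY} proved that the Serre relations define every Kac-Moody algebra and that the irreducible integrable highest weight modules are unitary. They do not identify these modules with the maximal integrable ones. The character formula for non-symmetrizable generalized Kac-Moody algebras is recorded as open in \cite[9.1.1]{JL}, and M. Gorelik remarks in \cite{G} that no denominator identity has been established for non-symmetrizable Kac-Moody superalgebras. Odd real roots are a particular obstacle, since the nontrivial finite dimensional $osp(1|2)$-modules have indefinite contravariant forms.

In this paper, we remove both the conjecture and the symmetrizability hypothesis from the results of \cite{KK} quoted above. For every generalized Kac-Moody superalgebra and every dominant integral weight $\Lambda$, the {\it irreducible} module $V(\Lambda)$ satisfies
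$$H_k(\g_-^{(J)},V(\Lambda))\cong\bigoplus_{\substack{w\in W(J),\ \beta\in\Phi^+(\Lambda)\\ l(w)+|\beta|=k}}V_J(w(\Lambda+\rho-\beta)-\rho)^{\oplus\varepsilon(\beta)}$$
(Theorem \ref{kostant}). Moreover, let $g$ be any automorphism that permutes the simple roots and coroots and fixes $\Lambda$. It may have infinite order and may act arbitrarily on the simple root spaces. Then
$$\sch_gV(\Lambda)=\phi\bigl(\sch_{\breve g}\breve V(\breve\Lambda)\bigr),$$
where $\breve g$ is an automorphism of the orbit Lie superalgebra preserving all root spaces, and both sides are given in closed form (Theorem \ref{orbit}). The supertrace formula follows (Theorem \ref{supertrace}).

Section 2 fixes the notation. In Section 3, we introduce the {\it Bethe vectors}. These vectors and their norm formula come from the symmetrizable theory (\cite{SV}, \cite{MV2}). We observe that their orthogonality needs no symmetrizability. In Section 4, we study collisions of Bethe roots by means of the reproduction procedure of E. Mukhin and A. Varchenko \cite{MV1}. The key point is that, in codimension one, roots of an odd type collide only in odd numbers, so that the signs cause no poles. In Section 5, we determine when the homogeneous Bethe equations are solvable near the weights that concern us. This uses positivity only for the Lie algebra with the same matrix, where it is supplied by \cite{CSY}. In Section 6, we deduce a linkage principle for the superalgebra. Section 7 and Section 8 contain the main theorems, and the use of homology in Section 8 follows the idea of \cite{N03}.

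\section{Generalized Kac-Moody Superalgebras}

Let $I$ be a countable set with a subset of {\it odd} indices. Let $A=(a_{ij})$ be a real matrix such that $a_{ii}=2$ ($i$ is {\it real}) or $a_{ii}\le0$ ($i$ is {\it imaginary}), $a_{ij}\le0$ for $i\ne j$, and $a_{ij}=0$ implies $a_{ji}=0$. We require $a_{ij}\in\Z$ for real $i$, and $a_{ij}\in2\Z$ for odd real $i$. {\it We do not assume that $A$ is symmetrizable.} Fix positive integers $m_i$, equal to $1$ for real $i$, and put $b_{ij}=-a_{ij}$.

Let $\h$ have the basis $h_i,d_i$ $(i\in I)$, and let $\alpha_j(h_i)=a_{ij}$, $\alpha_j(d_i)=\delta_{ij}$. As in \cite{KK}, $\g$ is generated by the abelian algebra $\h$ and by elements $e_{ik},f_{ik}$ $(1\le k\le m_i)$ of weights $\pm\alpha_i$ and of the parity of $i$. The relations are $[e_{ik},f_{jl}]=\delta_{ij}\delta_{kl}h_i$,
\begin{equation}\label{serre}
(\ad f_{i})^{1+b_{ij}}f_{jl}=0\quad(i\text{ real},\ j\ne i),\qquad [f_{ik},f_{jl}]=0\quad(a_{ij}=0),
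\end{equation}
and the same relations for the $e$'s. The elements in (\ref{serre}) are killed by every $\ad e_{ik}$. Hence $\g=\n\oplus\h\oplus\n^+$, where the negative part $\n$ is presented by (\ref{serre}).

Let $Q\supset Q^+$ be the root lattice and its positive cone. Let $W$ be generated by the reflections $s_i$ ($i$ real), let $\rho(h_i)=a_{ii}/2$, and put $w\cdot\lambda=w(\lambda+\rho)-\rho$. Let $P^+$ be the set of $\lambda$ such that all $\lambda(h_i)$ are nonnegative, integral for real $i$, and even for odd real $i$. For $\Lambda\in P^+$, let $\Phi^+(\Lambda)$ be the set of $\beta=\sum k_j\alpha_j\in Q^+$ supported on imaginary indices with $\Lambda(h_j)=0$, such that $a_{jj'}=0$ for distinct $j,j'$ in the support and $a_{jj}=0$ if $k_j\ge2$. Put
$$|\beta|=\sum k_j,\qquad C(\beta)=\bigotimes_j{\textstyle\bigwedge^{k_j}}\g_{-\alpha_j},\qquad\varepsilon(\beta)=\dim C(\beta),$$
with exterior powers in the super sense.

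Let $M(\lambda)$ be the Verma module and $V(\lambda)$ its irreducible quotient. In a module with top weight $\lambda$, the weight space $X[\beta]=X_{\lambda-\beta}$ has {\it depth} $\beta$. The anti-automorphism $x\mapsto x^T$ of the associative algebra $U(\g)$ that fixes $\h$ and exchanges $e_{ik}$ and $f_{ik}$ defines the bilinear {\it contravariant form} $\la\ ,\ \ra$ on a highest weight module. On a tensor product we use the product form, which is again contravariant.

\medskip\noindent{\it Remark.} The algebras of \cite{KK} carry a coloring map. Twisting by a bicharacter $\tau$ of $Q$ (\cite{Sch}, \cite[Section 2]{KK}) reduces them to the algebras above. It changes neither submodules, nor homology, nor traces of automorphisms preserving the root spaces. If an automorphism induces a permutation $\sigma$ of $I$ preserving the coloring, then $\tau(\sigma\alpha,\sigma\beta)/\tau(\alpha,\beta)$ is symmetric. It is therefore the coboundary of a function $q$, which restricts to a character on the $\sigma$-fixed part of $Q$. Multiplying the automorphism by $q$ gives an automorphism of the twisted algebra. Thus our formulas cover this case as well, after rescaling the variables by a character.

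\medskip
The datum is {\it reduced} if $I$ is finite, all $m_i=1$, and every imaginary index $j$ is even with $a_{jj}=0$. An element of $Q^+$ is {\it admissible} if its coefficients at the imaginary indices are at most $1$. From now until the end of Section 6, {\it the datum is reduced and all depths are admissible.} The general case is recovered in Section 7.

Put $\cT=W\cdot P^+$. For $\nu\in W\cdot\lambda$ with $\lambda\in P^+$, put
$$\cL(\nu)=\{w\cdot(\lambda-\beta)\mid w\in W,\ \beta\in\Phi^+(\lambda)\}\subset\cT.$$
Then $\nu'\in\cL(\nu)$ implies $\cL(\nu')\subset\cL(\nu)$. A {\it wall of depth $\delta$} is a hyperplane
$$H=\{\nu\mid(w^{-1}\cdot\nu)(h_i)=k\},\qquad\delta=(k+1)w\alpha_i>0,$$
where $k\in\Z_{\ge0}$, and $k=0$ if $i$ is imaginary.

\begin{lem}\label{wall}
{\rm(a)} A wall $H$ determines its depth $\delta$, and $H-\delta$ is not a wall of any depth $\delta'$ with $\delta+\delta'$ admissible.

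{\rm(b)} If $\nu\in H\cap\cT$, then $\nu-\delta\in\cL(\nu)$, and $k$ is even when $i$ is odd.
\end{lem}

\pf (a) The wall determines the positive coroot $wh_i$, and this determines $w\alpha_i$. For real $i$ this is standard. For imaginary $i$, the stabilizer of the antidominant vector $h_i$ is generated by the $s_l$ with $a_{il}=0$, and these fix $\alpha_i$. For real $i$, the function $(\nu+\rho)(wh_i)$ is negative on $H-\delta$. For imaginary $i$, we have $H-\delta=H$, but $2\delta$ is not admissible.

(b) Weights in $\cT$ are even on $h_i$ for odd real $i$. For real $i$ we have $\nu-\delta=ws_iw^{-1}\cdot\nu$. For imaginary $i$, write $w^{-1}\cdot\nu=u\cdot\lambda$ with $\lambda\in P^+$. Then $\lambda-u\cdot\lambda$ involves each $\alpha_l$ for which $s_l$ occurs in a reduced word for $u$. So $(u\cdot\lambda)(h_i)=0$ forces $\lambda(h_i)=0$ and $u\alpha_i=\alpha_i$. Hence $\nu-\delta=wu\cdot(\lambda-\alpha_i)$. \qed

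\section{Bethe Vectors}

Let $\gamma=\sum n_i\alpha_i$ have height $n$. Take {\it particles} $a=1,\dots,n$ at points $t_a\in\C$, of which $n_i$ have {\it type} $i$. If $a,b$ have types $i,j$, we write $b_{ab}=b_{ij}$ and $\lambda_a=\lambda(h_i)$. Let $S_\gamma$ be the group of permutations preserving types, and let $\chi(\sigma)$ be the sign of $\sigma\in S_\gamma$ on the odd particles.

Let $V=V_1\otimes\dots\otimes V_K$, where $V_p$ is a highest weight module with highest weight $\nu_p$ and highest weight vector $v_p$. We attach $V_p$ to a point $z_p\in\C$, called a {\it source}. An {\it arrangement} $u$ distributes the particles into $K$ ordered lists. Let $f_u\in V[\gamma]$ be the tensor product of the corresponding vectors $f_{i_1}\cdots f_{i_r}v_p$, multiplied by the sign of the order in which the odd particles appear. Put
$$w_u(t)=\prod_a\frac1{t_a-t_{a^+}},\qquad\omega(t)=\sum_uw_u(t)f_u,$$
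where $a^+$ follows $a$ in its list, and $t_{a^+}=z_p$ for the last particle of the $p$-th list. Then $\omega(\sigma t)=\chi(\sigma)\omega(t)$.

Suppose each particle has a parent $p(a)$, which is a particle or a source, and that there are no cycles. Induction and partial fractions give
\begin{equation}\label{forest}
\prod_a\frac1{t_a-t_{p(a)}}=\sum_uw_u(t),
\end{equation}
summed over the arrangements in which each particle lies in the list of its parent and precedes it.

The {\it Bethe equations} are
\begin{equation}\label{bethe}
\Phi_a(t)=\sum_p\frac{\nu_{p,a}}{t_a-z_p}+\sum_{b\ne a}\frac{b_{ab}}{t_a-t_b}=0\qquad(1\le a\le n).
\end{equation}
Terms with zero numerator are omitted, and $t$ is {\it proper} if no remaining denominator vanishes. In particular, particles of the same type are then distinct. Let $L(t,t')$ be the matrix with zero row sums and off-diagonal entries $-b_{ab}/(t_a-t_b)(t'_a-t'_b)$. Let $\tau_a(t,t')$ be its principal cofactors, so that every row of the adjugate of $L$ is $(\tau_1,\dots,\tau_n)$. Put
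$$B(t,t')=L(t,t')+\diag\Bigl(\sum_p\frac{\nu_{p,a}}{(t_a-z_p)(t'_a-z_p)}\Bigr).$$

\begin{prop}\label{norm}
We have
\begin{equation}\label{gram}
\la\omega(t),\omega(t')\ra=\sum_{\sigma\in S_\gamma}\chi(\sigma)\det B(t,\sigma t').
\end{equation}
Proper solutions $t$ of {\rm(\ref{bethe})} in different $S_\gamma$-orbits give orthogonal vectors $\omega(t)$. These vectors are orthogonal to $\n V$ and have norm $(-1)^n\det(\partial\Phi_a/\partial t_b)$.
\end{prop}

\pf Commuting the $e$'s past the $f$'s gives $\la f_u,f_{u'}\ra=\sum_\sigma\chi(\sigma)\Gamma(u,\sigma u')$. Here $\Gamma(u,u')=0$ unless each particle $a$ lies in the same list $p$ in $u$ and $u'$, and in that case
\begin{equation}\label{Gamma}
\Gamma(u,u')=\prod_a\Bigl(\nu_{p,a}+\sum_{b\text{ after }a\text{ in both }u,u'}b_{ab}\Bigr).
\end{equation}
Expand this product as a sum over choices of parents and apply (\ref{forest}) in both variables. The matrix-tree theorem then gives (\ref{gram}). Applying (\ref{forest}) in one variable gives
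$$\sum_{u'}\Gamma(u,u')w_{u'}(t)=\prod_a\Bigl(\frac{\nu_{p,a}}{t_a-z_p}+\sum_{b\text{ after }a\text{ in }u}\frac{b_{ab}}{t_a-t_b}\Bigr).$$
Placing a particle $a$ in front of each list in turn and summing produces the factor $\Phi_a(t)$. So $\omega(t)\perp\n V$ at a solution. Finally, $B(t,t')(t-t')=\Phi(t')-\Phi(t)$, which gives the remaining assertions. \qed

For $K=1$ we regard $\omega(t)$ as an element of $U(\n)$, and we put $\pi(t)=-\lim_{z\to\infty}z\,\omega(t)$. By (\ref{forest}), the sum of the $w_u$ over the shuffles of two nonempty lists is $O(z^{-2})$. Ree's criterion \cite{Re} therefore shows that $\pi(t)$ is a Lie polynomial, so $\pi(t)\in\n_{-\gamma}$.

Let $\g^{ev}\supset\n^{ev}$ be the Lie algebra with the same matrix and no odd indices. For $x,y\in U(\n^{ev})$ let $\la x,y\ra_\kappa$ be the contravariant form of $M(\kappa)$. For $x,y\in\n^{ev}_{-\gamma}$ it equals $\kappa([x^T,y])$. Letting $z\to\infty$ in (\ref{gram}), we obtain for $\g^{ev}$
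\begin{equation}\label{pi}
\la\pi(t),\pi(t')\ra_\kappa=\sum_\sigma\sum_a\kappa_a\tau_a(t,\sigma t').
\end{equation}

\begin{lem}\label{positive}
If all $\kappa(h_i)\in\Z_{\ge0}$, then $\la\bar x,x\ra_\kappa\ge0$ for $x\in U(\n^{ev})$ of admissible depth.
\end{lem}

\pf For an arbitrary generalized Cartan matrix this is \cite[Lemma 4.1]{CSY}, deduced there from the symmetric case \cite[Theorem 11.7]{K90} by unfolding the diagram to a tree. If an imaginary index $j$ occurs once, then (\ref{Gamma}) does not involve $a_{jj}$ and is homogeneous linear in $\kappa(h_j)$ and the $b_{jk}$. So a rational row can be scaled to an integral one and $j$ regarded as real. Real rows follow by continuity. \qed

Thus, for $x\in\n^{ev}_{-\gamma}$, the element $\eta(x)=[\bar x^T,x]$ is a nonnegative combination of the $h_i$ in the support of $\gamma$. Call $x$ {\it null} if $\eta(x)=0$. A null vector lies in the radical of $\la\ ,\ \ra_\kappa$ for every $\kappa$ as in the lemma, and hence for all $\kappa$.

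\section{Limit Solutions and Their Traces}

We consider the more general equations
\begin{equation}\label{general}
\frac{\lambda_a}{t_a}+\sum_{b\ne a}\frac{b_{ab}}{t_a-t_b}+U_a(t_a)=0,
\end{equation}
where the {\it potential} $U=(U_i)_{i\in I}$ is holomorphic near the points $t_a$. We call $t$ a {\it limit solution} if it is a limit of proper solutions $t^k$ for potentials $U^k$ converging to $U$ uniformly near these points. The particles lying at one point form a {\it cluster}.

This condition is closed in $(t,U)$. It is also local: it can be tested on each cluster, after absorbing the other particles into $U$. We may replace $U^k-U$ by its remainder modulo $\prod(x-t^k_a)$, a polynomial of degree less than $n$ that tends to $0$. We may also assume that the $t^k_a$ are distinct and nonzero. Consequently, for a single cluster at $0$, the condition depends only on $U$ modulo $x^N$, for any fixed $N\ge n$. It defines a closed algebraic set $\cS(\lambda,\gamma)$ of such jets.

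By a {\it family} we mean a system (\ref{general}) with potential $U(x;t,p)+P(x)$. Here $U$ depends holomorphically on a parameter $p$, and holomorphically and symmetrically on $t$, while $P$ ranges over all tuples of polynomials of a fixed large degree. We also allow the particles to lie in two copies of $\C$, each with its own $U$ and $P$, and interacting only through $U$.

The proper solutions $(t,p,P)$ form a manifold $\cZ^\circ$, because the equations can be solved for coefficients of $P$. Its closure $\cZ$ is the set of limit solutions. It is an analytic set of pure dimension equal to that of the space of parameters $(p,P)$. Let $\Jac$ be the Jacobian of the equations with respect to $t$.

A {\it simple cluster} consists of $m=b+1\ge2$ particles of a real type $i$ and a {\it center}. The center is either a particle of another type $j$, with $b=b_{ij}$, or the source, with $b=\lambda(h_i)$. In this section we assume the following hypotheses. The first will be proved in Proposition \ref{H}.

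\begin{itemize}
\item[(H$_n$)] If $\gamma'$ has height at most $n$ and $\cS(0,\gamma')\ne\emptyset$, then $-\gamma'\in\cL(0)$.
\item[(S)] Either no cluster occurs at the source, or only the cluster $(b+1)\alpha_i$ occurs, for one index $i$. In the latter case $b=\lambda(h_i)$ is even if $i$ is odd, and $f_i^{b+1}$ kills the highest weight vector of the module at the source.
\end{itemize}
Note that $m$ {\it is odd whenever $i$ is odd}. Call a point of $\cZ$ {\it simple} if it has exactly one non-proper cluster and that cluster is simple.

\begin{lem}\label{codim}
The points of $\cZ$ that are neither proper nor simple lie in an analytic subset of codimension at least $2$.
\end{lem}

\pf We claim that $\cS(0,\gamma)$ has codimension at least $l(w)+|\beta|$ if $-\gamma=w\cdot(-\beta)$ with $\beta\in\Phi^+(0)$. For $w=1$ the particles do not interact, and the conditions are $U_a(0)=0$. Otherwise choose $i$ with $l(s_iw)<l(w)$, so that $\gamma(h_i)=d+1$ with $d\ge1$. Let $U\in\cS(0,\gamma)$, choose $t^k$ and $U^k$, and put
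$$q^k=\exp\Bigl(\int_0^xU_i^k\Bigr)\prod_b(x-t_b^k)^{b_{ib}},\qquad q=x^{-d-1}\exp\int_0^xU_i.$$
The equations of type $i$ say that $q^k$ has no residues. Hence neither has $q$. Let $u=x^{-d}g(x)$ be any primitive of $q$, so that $g(0)=-1/d$. Choose primitives $u^k$ of $q^k$ converging to $u$ on a small circle, with simple zeros distinct from all the $t^k_b$. There are $n_i-d$ such zeros inside the circle, and they tend to $0$.

Replace the particles of type $i$ by these zeros, and adjust the potential so that the total field acting on type $l$ changes by $b_{li}(u^k)'/u^k$. The result is again a proper solution. Indeed, for type $i$ the new function $q^k$ is proportional to $(1/u^k)'$, which has no residues. For a type $l\ne i$ with $b_{li}\ne0$, the function $(u^k)'=q^k$ vanishes at the particles of type $l$. In the limit we get
$$(U_l+b_{li}g'/g)_l\in\cS(0,\gamma-d\alpha_i),\qquad -\gamma+d\alpha_i=s_iw\cdot(-\beta).$$
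From the new jet we recover $1/u=-\int_0^xq/u^2$, and hence both $U$ and the constant of integration. So $\dim\cS(0,\gamma)+1\le\dim\cS(0,\gamma-d\alpha_i)$, and the claim follows by induction.

The jets of $P$ at distinct points are independent, and the position of a cluster is one free parameter. A cluster away from the source therefore contributes at least $l(w)+|\beta|-1$ to the codimension in $\cZ$. If $l(w)+|\beta|=1$, the cluster is a single particle. If $l(w)+|\beta|=2$, it is simple or proper. A simple cluster at the source contributes at least $1$, by the same residue condition. \qed

\begin{lem}\label{model}
Near a simple point, the quotient of $\cZ$ by the permutations of the $m$ particles is a manifold, defined by $n$ holomorphic equations in $n$ new unknowns with Jacobian $\pm\Jac$. The non-proper solutions form a smooth hypersurface $c=0$. If $s$ is the center and $c=-\epsilon^m$, then the $m$ particles are at $s+\zeta\epsilon+O(\epsilon^2)$, where $\zeta^m=1$.
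\end{lem}

\pf Put $X=x-s$, and let $y=X^m+Y(X)$ be the monic polynomial whose roots are the $m$ particles. Let $U$ denote the field acting on them from outside the cluster. Their equations are $b/X+U-y''/y'=0$ at the roots of $y$. Multiplied by $Xy'$, the left-hand side is congruent modulo $y$ to
$$(b+XU)Y'-XY''-mUY.$$
Write $Y=\sum_{r\le b}Y_rX^r$. Modulo $X^m$, the coefficient of $X^r$ in this expression is $(r+1)(b-r)Y_{r+1}$ plus a combination of $Y_0,\dots,Y_r$. So for nearby solutions we have $Y=ch$, where $c=Y_0$ and $h=1+h_1X+\dots+h_bX^b$ is close to a polynomial determined by $U$.

Take $c,h_1,\dots,h_b$ as new unknowns. Take as new equations the $m$ coefficients of the remainder $R$ of $(b+XU)h'-Xh''-mUh$ modulo $y$. If the center is a particle of type $j$, its equation contains the term $b_{ji}y'(s)/y(s)=b_{ji}h_1$. Thus all equations are holomorphic in the new unknowns. They can be solved for coefficients of $P$, because $Xh'-mh$ is a unit.

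The old equations equal $cR(X_a)/X_ay'(X_a)$. So the change of equations has determinant $\pm c^b/\Delta$, where $\Delta$ is the Vandermonde determinant of the roots. The change of unknowns has determinant $\pm\Delta/c^b$. The last assertion follows from $X^m=-ch(X)$. \qed

Call a holomorphic function on $\cZ^\circ$ {\it regular} if it is locally bounded on $\cZ$. By Lemma \ref{codim} and the Riemann extension theorem on the normalization, it suffices to check this at simple points. On a product $\cZ\times\cZ'$, it suffices to check it where one component is simple and the other is proper.

Going around $c=0$ permutes the $m$ particles cyclically. So {\it a function that is invariant under $m$-cycles and is $O(\epsilon^{1-m})$ is bounded}: it is single-valued in $c$ and is $o(1/c)$.

\begin{lem}\label{regular}
{\rm(a)} The functions $\omega(t)$ and $\pi(t)$ are regular. So is $\pi(1/t)$, where the $t_a$ are nonzero.

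{\rm(b)} Let $R(t,t')$ be a holomorphic matrix, equivariant under simultaneous permutations. Away from the source, $\sum_\sigma\det(L+R)(t,\sigma t')$ is regular on $\cZ\times\cZ'$. The same holds with $L(1/t,t')$ in place of $L(t,t')$.
\end{lem}

\pf (a) At a simple cluster, the terms of order $\epsilon^{-m}$ come from the arrangements in which the cluster is consecutive. If the center is a particle of type $j$, their sum contains as a factor the element $\pi$ of the cluster. This is a Lie polynomial of degree $m\alpha_i+\alpha_j$, hence a multiple of $(\ad f_i)^mf_j=0$. If the center is the source, these terms contain $f_i^mv=0$. So the functions are $O(\epsilon^{1-m})$. They are invariant under $m$-cycles, {\it because $\chi$ is trivial on an $m$-cycle}. The same cancellation with $m=1$ shows that they are holomorphic at all proper points.

(b) Let $t$ approach a simple cluster, and let $t'$ be proper. Then $L+R=\epsilon^{-1}L^*+O(1)$, where $L^*$ is supported on the block of size $m+1$ belonging to the cluster. This block kills the constant vector. It also kills the nonconstant vector $t'$, because
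$$\sum_\zeta\zeta^{-1}=0,\qquad\frac b\zeta-\sum_{\zeta'\ne\zeta}\frac2{\zeta-\zeta'}=0.$$
So $L^*$ has rank at most $m-1$, and each determinant is $O(\epsilon^{1-m})$. Their sum is symmetric in $t$. The roles of $t$ and $t'$ can be exchanged, and inversion only rescales $L^*$. \qed

\begin{prop}\label{trace}
Let $t^0$ be an isolated limit solution for the parameter $(p_0,0)$. For generic nearby $(p,P)$, there are limit solutions near $t^0$, and they are all proper with $\Jac\ne0$. For a symmetric regular function $\psi$, the sum
$$T(\psi)=\sum\psi(t)/\Jac(t)$$
over their $S_\gamma$-orbits extends holomorphically to a neighborhood of $(p_0,0)$. On a smaller neighborhood, $|T(\psi)|\le C\sup|\psi|$ with $C$ independent of $\psi$.
\end{prop}

\pf Near $t^0$ the projection of $\cZ$ to the parameter space is finite, and so is a branched covering. This gives the first assertion.

We recall the theorem on local residues \cite[Chapter 5, Section 1]{GH}. For $n$ holomorphic equations in $n$ unknowns with an isolated solution, the sum of $\psi/\Jac$ over the nearby solutions is an integral over a fixed cycle. It is therefore holomorphic in the parameters. This applies at proper points, and by Lemma \ref{model} at simple points. The image of the remaining points has codimension at least $2$ by Lemma \ref{codim}, so $T(\psi)$ extends across it.

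For the estimate, take a small circle around $(p_0,0)$ in a generic complex line, over which all solutions are proper with $\Jac\ne0$. Apply the maximum principle to this circle and its small translates. \qed

\section{Homogeneous Bethe Equations}

Write $\lambda\leadsto\lambda-\gamma$ if (\ref{general}) with $U=0$ has a limit solution in $(\C^\times)^n$. For fixed $\gamma\neq0$, the set of such $\lambda$ is constructible.

We will often {\it separate scales} in a sequence of limit solutions with nonzero coordinates. After passing to a subsequence, the particles fall into groups $\gamma_1,\gamma_2,\dots$ of comparable modulus, listed in increasing order. Rescale the $r$-th group to modulus about $1$. In the limit, the smaller groups merge with the source and the larger ones disappear. If the rescaled potential tends to $0$, we obtain $\lambda'\leadsto\lambda'-\gamma_r$, where $\lambda'=\lambda-\gamma_1-\dots-\gamma_{r-1}$. In particular, $\cS(\lambda,\gamma)\ne\emptyset$ gives a chain $\lambda\leadsto\dots\leadsto\lambda-\gamma$.

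Multiplied by $t_a$, the equations with potential $P$ become
\begin{equation}\label{trig}
\Psi_a(t)+\xi_a+t_aP_a(t_a)=0,\qquad\Psi_a(t)=\frac12\sum_{b\ne a}b_{ab}\frac{t_a+t_b}{t_a-t_b},\qquad\xi=\lambda+\rho-\frac\gamma2.
\end{equation}
With coordinatewise products, a direct computation gives
\begin{equation}\label{key}
L(t,t')(tt')=\Psi(t)+\Psi(t'),\qquad\Psi(1/t)=-\Psi(t).
\end{equation}

We say that there is an {\it elementary step} from $\lambda$ to $\lambda-\delta$ if $\delta=m\alpha$ for some $m\ge1$, and some non-null $x\in\n^{ev}_{-\alpha}$ satisfies
\begin{equation}\label{step}
\xi([x^T,x])=0,\qquad\re\xi(\eta(x))=0,\qquad\text{where }\xi=\lambda+\rho-\delta/2.
\end{equation}
The Bethe equations do not involve the parities. In the next proof we are therefore free to form all vectors in $\g^{ev}$.

\begin{prop}\label{chain}
Assume {\rm(H$_n$)}, and let $\gamma\ne0$ have height at most $n$.

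{\rm(a)} The set of $\lambda$ with $\lambda\leadsto\lambda-\gamma$ is not Zariski dense.

{\rm(b)} If $\lambda\leadsto\lambda-\gamma$, there is a chain of elementary steps from $\lambda$ to $\lambda-\gamma$.
\end{prop}

\pf (a) Let proper solutions $t$ of (\ref{trig}) tend to a limit solution $t^0$ as $P\to0$. By Lemma \ref{regular}(a) we may assume that $\omega(t)\to\omega_0\in U(\n^{ev})$. By (\ref{forest}), the image of $\omega_0$ in the symmetric algebra of $\n^{ev}/[\n^{ev},\n^{ev}]$ is $\prod f_i^{n_i}/\prod t_a^0\ne0$. Thus $\omega_0$ is not in the left ideal generated by the null vectors.

For $t'=\sigma\bar t$, it follows from (\ref{key}) that the vector $tt'$ is killed by
$$L(t,t')+\diag\Bigl(\frac{2\re\xi_a+t_aP_a(t_a)+t'_a\bar P_a(t'_a)}{t_at'_a}\Bigr).$$
Sum the determinants over $\sigma$. The result is a polynomial in the coefficients of $P$ and $\bar P$, whose coefficients are bounded by Lemma \ref{regular}(b). Hence (\ref{gram}) gives $\la\bar\omega_0,\omega_0\ra_{2\re\xi}=0$.

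Now let all $\kappa(h_i)$ equal a large number $M$. Modulo the above left ideal, $U(\n^{ev})$ is spanned by Poincar\'e-Birkhoff-Witt monomials in a complement to the null vectors. The pairing of monomials of lengths $r$ and $r'$ is $O(M^{\min(r,r')})$. For $r=r'$ its leading coefficient is the positive definite form induced on the $r$-th symmetric power of that complement. So the Hermitian form at depth $\gamma$ is positive definite modulo the left ideal, for this $\kappa$ and for all real $\kappa$ near it. Our constructible set therefore misses a nonempty open set.

(b) We use induction on the height. If the limit solutions form infinitely many $\C^\times$-orbits, then those with $t_1=1$ form a noncompact variety. Separating scales gives a chain of shorter links, and we are done. So assume that there are finitely many orbits, and fix a limit solution $t^0$.

Let $m$ be the order of the group of scalars preserving $t^0$ up to $S_\gamma$. For a configuration with this symmetry we have $\Psi_a(t)=m\Psi_a(t^m)$, where $t^m$ has one particle for each orbit. By locality, symmetric limit solutions for $(\xi,\gamma)$ correspond to limit solutions for $(\xi/m,\gamma/m)$. Since (\ref{step}) is homogeneous in $\xi$, we may assume that $m=1$. From now on $n$ is the height of $\gamma$.

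By (a), choose $\kappa$ such that only finitely many points of the line $\lambda+\C\kappa$ admit a homogeneous limit solution. For $t$ near $S_\gamma t^0$, let $z(t_a)$ be the position of the cluster of $t^0$ nearest to $t_a$, and put $s(t)=\sum_a(t_a/z(t_a)-1)$. Consider the family
\begin{equation}\label{pinned}
\Psi_a(t)+\xi_a+\kappa_as(t)+t_aP_a(t_a)=0.
\end{equation}
For $P=0$, a limit solution near $t^0$ has $s(t)=0$. It is then a multiple of $t^0$, and so equals $t^0$. Thus Proposition \ref{trace} applies.

Put $y=t'/t-1$. For $t,t'$ near $S_\gamma t^0$ there is a holomorphic equivariant vector $c(t,t')$ with
$$\sum c_ay_a=s(t')-s(t),\qquad\sum c_a=n+s(t).$$
If $t$ and $t'$ are near the same point of the orbit, take $c_a=t_a/z(t_a)$. Otherwise $y$ is not a constant vector, since $m=1$. The two linear conditions are then independent, and we average a solution over $S_\gamma$. Put
$$D(t,t')=\det\Bigl(L(1/t,t')+\kappa c^T+\diag\frac{t'_aP_a(t'_a)-t_aP_a(t_a)}{y_a}\Bigr),$$
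and $K(t,t')=\sum_\sigma D(t,\sigma t')$. By (\ref{key}), this matrix sends $y$ to the difference of the left-hand sides of (\ref{pinned}) at $t'$ and at $t$. Hence $D(t,t')=0$ for distinct proper solutions, and $D(t,t)=\prod t_a^2\cdot\Jac(t)$. For generic small $P$ and a solution $t'$, it follows that
$$T\bigl(K(\,\cdot\,,t')\bigr)=\prod_a(t'_a)^2.$$
On the other hand, (\ref{pi}) and Lemma \ref{regular}(b) give, uniformly on $\cZ\times\cZ$ near our point,
$$K(t,t')=(n+s(t))\,\la\pi(1/t),\pi(t')\ra_\kappa+O(P).$$
Let $P\to0$ in such a way that $\pi(t')$ converges, say to $x$. If $x$ were null, then $\sup_t|K(t,t')|$ would tend to $0$. This contradicts the estimate in Proposition \ref{trace}, so $x$ is not null.

Finally, (\ref{key}) implies $\sum_a\tau_a(t,t')(\Psi_a(t)+\Psi_a(t'))=0$. Let $t$ run through the solutions just chosen, and sum this identity over $t'=\sigma t$, or over $t'=\sigma\bar t$. After substituting (\ref{pinned}), the terms containing $s$ or $P$ tend to $0$ by Lemma \ref{regular}(b), applied with diagonal matrices $R$. By (\ref{pi}), the two limits are the two equations (\ref{step}). \qed

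\begin{prop}\label{near}
Let $\nu_0\in\cT$, and fix a depth $\beta$. If $\nu$ is sufficiently close to $\nu_0$ and there is an elementary step from $\nu$ to $\nu-\delta$ with $\delta\le\beta$, then $\nu$ and $\nu_0$ lie on a common wall of depth $\delta$.
\end{prop}

\pf Write $\delta=m\alpha$. The group $W$ acts on the root spaces of $\g^{ev}$ through automorphisms commuting with $x\mapsto\bar x^T$. If $\alpha=w\alpha_i$, then $[x^T,x]$ is a nonzero multiple of $wh_i$, and (\ref{step}) says that $\nu$ lies on a wall of depth $\delta$. Only finitely many walls are involved, so this wall contains $\nu_0$.

Otherwise all conjugates of $\alpha$ are positive and not simple. Hence $w\eta(x)$ is a nonzero nonnegative combination of the $h_i$ for every $w\in W$. Let $u\alpha$ be a conjugate of minimal height. Then $u\alpha(h_i)\le0$ for all $i$. The inequality is strict for imaginary $i$ in the support, since the support is connected. If $\nu_0=w\cdot\lambda$ with $\lambda\in P^+$, then
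$$(\nu_0+\rho-\delta/2)(\eta(x))=(\lambda+\rho)(w^{-1}\eta(x))-\frac m2\,(u\alpha)(u\eta(x)).$$
Both terms on the right, taken with their signs, are nonnegative. The coefficients of the imaginary $h_i$ are $W$-invariant. If one of them is nonzero, then the second term is positive, and otherwise the first term is positive. So this Hermitian form is positive definite modulo the null vectors. It remains so for $\nu$ near $\nu_0$, which contradicts (\ref{step}). \qed

\begin{prop}\label{H}
Hypothesis {\rm(H$_n$)} holds for all $n$.
\end{prop}

\pf It is clear for $n=1$. Assume (H$_n$), and let $\cS(0,\gamma)\ne\emptyset$ with $\gamma$ of height $n+1$. Translate the approximating solutions so that $t_1^k=0$, and rescale them to diameter $1$. We obtain a limit solution with $U=0$ having at least two clusters. Let $\gamma_0$ be its cluster at $0$. Then $-\gamma_0\in\cL(0)$ by (H$_n$), and the other particles show that $-\gamma_0\leadsto-\gamma$. By Propositions \ref{chain} and \ref{near} and Lemma \ref{wall}(b), we get $-\gamma\in\cL(0)$. \qed

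\section{The Linkage Principle}

We return to the superalgebra $\g$.

\begin{thm}\label{irred}
Fix a depth $\beta$, and let $V_1$ be one of the following modules.

{\rm(i)} $V_1=M(\lambda)$, where no elementary step of depth at most $\beta$ starts at $\lambda$.

{\rm(ii)} $V_1=M(\lambda)/U(\n)f_i^{k+1}v$, where $\lambda$ lies on the wall $\lambda(h_i)=k$, with $k$ even if $i$ is odd, and every chain of elementary steps from $\lambda$ of total depth at most $\beta$ is a single step of depth $(k+1)\alpha_i$.

Then the contravariant form on $V_1[\beta]$ is nondegenerate.
\end{thm}

\pf Put $\nu_1=\lambda$. By Proposition \ref{chain}(b), hypothesis (S) holds at $z_1$. Let $K$ be large, and let $V_p=M(\nu_p)$ for $2\le p\le K$. We take these $\nu_p$ very general, that is, outside a countable union of proper subvarieties. By Proposition \ref{chain}(a), no relation $\mu\leadsto\mu-\gamma$ with $0<\gamma\le\beta$ holds if $\mu$ differs by an element of $Q$ from one of the weights
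\begin{equation}\label{vg}
\nu_p\ \ (p\ge2),\qquad\nu_p+\nu_q\ \ (p\ne q),\qquad\nu_1+\dots+\nu_K.
\end{equation}
In particular, no cluster occurs at the {\it general} sources $z_2,\dots,z_K$.

{\bf Step 1.} Consider (\ref{bethe}) at depth $\beta$, with $\nu_2$ fixed. Since $K$ is large, varying $\nu_3,\dots,\nu_K$ produces arbitrary jets of the potential at the particles and at $z_1$. So these weights can play the role of $P$. The proper solutions $(t,z,\nu_3,\dots,\nu_K)$ form an affine bundle over an open set of points $(t,z)$, on which $\Jac$ is not identically zero. The other limit solutions form a set of smaller dimension. Therefore, for generic parameters, all limit solutions are proper with $\Jac\ne0$. As the parameters run through any dense set, these solutions give a Zariski dense set of points $(t,z)$.

Fix the $\nu_p$, and put
$$F(z)=\sum_t\frac{\omega(t)\otimes\omega(t)}{\la\omega(t),\omega(t)\ra}\in V[\beta]\otimes V[\beta],$$
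summed over the $S_\beta$-orbits of solutions. This is a rational function of $z$, homogeneous of degree $0$.

{\bf Step 2.} We show that $F$ is constant. It suffices to show that $F$ is holomorphic near each point $z^0$ with at most one coincidence $z_p^0=z_q^0$. For then $F$ is a polynomial of degree $0$.

Let $z\to z^0$, and consider a sequence of solutions. If there is a coincidence, put $\epsilon=z_p-z_q$, let $S$ be the set of particles tending to $z_q^0$, and write $t_a=z_q+\epsilon x_a$ for $a\in S$. If there is none, take $S=\emptyset$. Along a subsequence, the {\it inner} coordinates $x_a$ and the remaining {\it outer} coordinates $t_a$ converge to finite points away from the general sources. Otherwise, separating scales would give a relation $\mu\leadsto\mu-\gamma$ excluded in (\ref{vg}).

Multiply the inner equations by $\epsilon$. They form, together with the outer ones, a family on two copies of $\C$, holomorphic in $z$ at $z^0$. At $\epsilon=0$ it splits into an inner system with the two sources $\nu_p,\nu_q$, and an outer system in which these sources and the particles of $S$ have merged into one general source. The same separation of scales shows that the limit solutions of each system form a compact analytic set. Hence there are finitely many.

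The change of coordinates multiplies the Jacobian by $\epsilon^{2|S|}$. The function $\epsilon^{|S|}\omega$ is holomorphic at proper points, including those with $\epsilon=0$. It is regular by the proof of Lemma \ref{regular}(a). By Proposition \ref{norm}, near $z^0$ we thus have
\begin{equation}\label{F}
F=(-1)^n\sum T\bigl(\epsilon^{|S|}\omega\otimes\epsilon^{|S|}\omega\bigr)\Big|_{P=0}.
\end{equation}
Here $n$ is the height of $\beta$, and the sum runs over the finitely many orbits of pairs consisting of $S$ and a limit solution. This is holomorphic by Proposition \ref{trace}.

{\bf Step 3.} Put $N=V_1\otimes V_2$ and $\Xi=(N/\n N)[\beta]^*$. Since $V_2$ is free over $U(\n)$, we have $\dim\Xi=\dim V_1[\beta]$. Identify $N$ with $N\otimes v_3\otimes\dots\otimes v_K$, and extend each $\varphi\in\Xi$ by zero on the other tensor components. Let $F(\varphi)\in V[\beta]$ be the contraction of $F$ with $\varphi$.

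We evaluate (\ref{F}) at $z_1=z_2$. At $\epsilon=0$, the component of $\epsilon^{|S|}\omega$ in $N$ involves only arrangements with the inner particles at the ends of the first two lists. By (\ref{forest}), it is obtained by applying the one-source element $\omega\in U(\n)$ of the outer particles to a vector of $N$. So $\varphi$ kills it if there is an outer particle. If there is none, then $\epsilon^n\omega$ reduces to the Bethe vector of the inner system. Therefore $F(\varphi)$ lies in $N$ and does not depend on $\nu_3,\dots,\nu_K$.

Suppose that $F(\varphi)=0$. The Bethe vectors are orthogonal with nonzero norms, so $\varphi(\omega(t))=0$ for all solutions. This holds for all very general $\nu_3,\dots,\nu_K$ and generic $z$. By Step 1, $\varphi(\omega(t))$ vanishes identically in $(t,z_1,z_2)$. The functions $w_u$ are linearly independent, as one sees by taking iterated residues. Hence $\varphi=0$.

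The span of the Bethe vectors is nondegenerate and orthogonal to $\n V$. So it embeds into the space of singular vectors of $\bigotimes V(\nu_p)$. Thus $F$ embeds $\Xi$ into the space of singular vectors of depth $\beta$ in $V(\lambda)\otimes V(\nu_2)$. Since $V(\nu_2)$ is irreducible, such a vector is determined by its component in $V(\lambda)[\beta]\otimes v_2$. We conclude that $\dim V_1[\beta]\le\dim V(\lambda)[\beta]$, as required. \qed

To pass to the other walls we use the Enright functor, in the form of twisted localization (\cite{M00}, \cite{GS}).

\begin{lem}\label{enright}
Let $l$ be real, and let $\nu(h_l)\notin\Z$. If $\ch V(\nu)=(1-e^{-\delta})\ch M(\nu)$ at admissible depths, then the same holds with $(s_l\cdot\nu,s_l\delta)$ in place of $(\nu,\delta)$.
\end{lem}

\pf Over the algebra generated by $\h,e_l,f_l$, any module $X$ of highest weight $\nu$ is a direct sum of irreducible Verma modules. Let $c_\mu(X)$ be their multiplicities. The series $e^{-\nu}\sum c_\mu(M(\nu))e^\mu$ is independent of $\nu$ and is $s_l$-invariant.

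Put $E=f_l$ and $r=\nu(h_l)$ if $l$ is even. Put $E=f_l^2$ and $r=\nu(h_l)/2$ if $l$ is odd. Since $\ad E$ is locally nilpotent, $E^rX[E^{-1}]$ is a $\g$-module. Let $X'$ be the submodule on which $e_l$ is locally nilpotent. For a vector $v$ of weight $\mu$ killed by $e_l$, and for $x\in r+\Z$, we have
\begin{align*}
&e_lE^xv=x(\mu(h_l)+1-x)E^{x-1}v&&(l\text{ even}),\\
&e_lE^xv=-2xE^{x-1}f_lv,\quad e_lE^xf_lv=(\mu(h_l)-2x)E^xv&&(l\text{ odd}).
\end{align*}
So $X'$ is a sum of rank one Verma modules with $c_{s_l\cdot\mu}(X')=c_\mu(X)$. In particular, its top weight is $s_l\cdot\nu$. Taking $X=V(\nu)$ gives $c_{s_l\cdot\mu}(V(s_l\cdot\nu))\le c_\mu(V(\nu))$. By symmetry this is an equality, and the lemma follows. \qed

\begin{thm}\label{link}
Let $\nu_0\in\cT$. Every composition factor of $M(\nu_0)$ at an admissible depth has its highest weight in $\cL(\nu_0)$.
\end{thm}

\pf Let $D_\beta(\nu)$ be the determinant of the contravariant form on $M(\nu)[\beta]$. By Proposition \ref{near} and Theorem \ref{irred}(i), near $\nu_0$ it vanishes only on walls through $\nu_0$ of depth at most $\beta$. Let $H$ be such a wall, of depth $\delta$. We claim that, for very general $\nu\in H$ and at all admissible depths,
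\begin{equation}\label{generic}
\ch V(\nu)=\ch M(\nu)-\ch M(\nu-\delta),\qquad\ch M(\nu-\delta)=\ch V(\nu-\delta).
\end{equation}

The second equality follows from Lemma \ref{wall}, Proposition \ref{near} and Theorem \ref{irred}(i), applied near $\nu_0-\delta$. Nondegeneracy at each depth is a Zariski open condition. If $\delta$ is a multiple of a simple root, the first equality follows in the same way from Theorem \ref{irred}(ii). Any other wall meeting $\cT$ is reached from such a wall by simple reflections $s_l$, with all intermediate depths positive. At each stage $\nu(h_l)$ is nonconstant on the wall, so Lemma \ref{enright} applies. This proves the claim.

We now use the Jantzen filtration \cite{J}. For a generic line through $\nu$, it is a filtration of $M(\nu)$ by submodules $M^k$, with $M^1$ maximal, such that $\sum_{k\ge1}\dim M^k[\beta]$ is the order of vanishing of $D_\beta$ at $\nu$. By (\ref{generic}), at a very general point of $H$ each $M^k$ is either zero or equal to $M^1$ at admissible depths. So $D_\beta$ vanishes along $H$ to order $c_H\dim U(\n)_{\delta-\beta}$, with $c_H$ independent of $\beta$. At $\nu_0$ we obtain, at admissible depths,
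$$\sum_{k\ge1}\ch M^k=\sum_{H\ni\nu_0}c_H\ch M(\nu_0-\delta_H).$$
The theorem follows from Lemma \ref{wall}(b), by induction on the depth. \qed

\section{Kostant's Formula}

From now on the datum is arbitrary. For a finite set $J$ of real indices, let $\g_J$ be generated by $\h$ and the $e_j,f_j$ $(j\in J)$. Let $\n_J$ be its negative part, and let $V_J(\mu)$ be its irreducible highest weight modules. Let $\g_-^{(J)}$ be the sum of the negative root spaces outside $\g_J$. Let $W(J)$ be the set of shortest representatives of the cosets $W_Jw$, where $W_J$ is the Weyl group of $\g_J$.

\begin{thm}\label{kostant}
Let $\g$ be any generalized Kac-Moody superalgebra, and let $\Lambda\in P^+$.

{\rm(a)} The irreducible module $V(\Lambda)$ is the quotient of $M(\Lambda)$ by the relations $f_i^{\Lambda(h_i)+1}v=0$ for real $i$, and $f_{jk}v=0$ for $\Lambda(h_j)=0$.

{\rm(b)} As $\g_J$-modules,
$$H_k(\g_-^{(J)},V(\Lambda))\cong\bigoplus_{\substack{w\in W(J),\ \beta\in\Phi^+(\Lambda)\\ l(w)+|\beta|=k}}V_J(w\cdot(\Lambda-\beta))^{\oplus\varepsilon(\beta)}.$$
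For $J=\emptyset$, the homology of weight $\Lambda-\beta$ is $C(\beta)\otimes v$.
\end{thm}

\pf Let $\widehat V$ be the quotient in (a). It is integrable. Call a weight {\it dominant} if it is nonnegative on $h_i$ for all real $i$. If $\beta\in\Phi^+(\Lambda)$, then $\widehat V[\beta']=0$ for $0<\beta'\le\beta$, and the generators in $\beta$ commute. So the standard complex of $(\n,\widehat V)$ at depth $\beta$ is $C(\beta)\otimes v$, placed in degree $|\beta|$. We first show, for every $\beta\in Q^+$ with $\Lambda-\beta$ dominant:
\begin{itemize}
\item[(1)] $\widehat V[\beta]$ contains no singular vector if $\beta\ne0$;
\item[(2)] $H_*(\n,\widehat V)[\beta]=0$ if $\beta\notin\Phi^+(\Lambda)$.
\end{itemize}

{\bf Step 1.} Suppose that the datum is reduced and $\beta$ is admissible. The dominant elements of $\cL(\Lambda)$ are the $\Lambda-\beta'$ with $\beta'\in\Phi^+(\Lambda)$. Singular vectors of $\widehat V$ have dominant weights, so Theorem \ref{link} gives (1), and $\widehat V=V(\Lambda)$ at admissible depths.

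Let $\mu=\Lambda-\beta\notin\cL(\Lambda)$. We show that $H_*(\n,V(\nu))_\mu=0$ for all $\nu\in\cL(\Lambda)$ with $\nu\ge\mu$, by induction on the height of $\nu-\mu$. The homology of $M(\nu)$ has only the weight $\nu$. By Theorem \ref{link}, its maximal submodule has a finite filtration whose factors either have no weight $\ge\mu$, or are of the form $V(\nu')$ with $\mu\le\nu'<\nu$ and $\nu'\in\cL(\Lambda)$. The long exact sequence completes the induction, which proves (2).

{\bf Step 2.} In general, write $\beta=\sum n_i\alpha_i$. Form a reduced datum by keeping the real indices in the support and replacing each imaginary index $j$ by $n_j$ even copies. Give distinct indices the entries of the original matrix, so that two copies of $j$ have the entry $a_{jj}$. Let $\Lambda'$ be the corresponding weight, and let $\beta'$ be the admissible depth that contains each copy once. The group $\mathfrak S=\prod_jS_{n_j}$ permutes the copies.

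All our defining relations are multilinear in the imaginary generators, and they hold for every choice of these generators in $\g_{-\alpha_j}$. Therefore the exact functor
$$X\longmapsto X\otimes_{\mathfrak S}\bigotimes_{j\text{ imaginary}}\g_{-\alpha_j}^{\otimes n_j},$$
with the usual sign rule, carries the standard complex at depth $\beta'$ for the reduced datum to the one at depth $\beta$ for $\g$. Likewise, it carries the raising operators to the maps $e_i$ and $\sum_kf_{jk}\otimes e_{jk}$ on $\widehat V[\beta]$. Moreover, $\beta'\in\Phi^+(\Lambda')$ if and only if $\beta\in\Phi^+(\Lambda)$. So (1) and (2) follow from Step 1, and (1) proves (a).

{\bf Step 3.} Let $i$ be real. The modules $H_q(\g_-^{(\{i\})},V(\Lambda))$ are sums of finite dimensional irreducible modules over $sl_2$ or $osp(1|2)$. In both cases $U(\n_{\{i\}})=\C[f_i]$. So the irreducible module of highest weight $\mu$ has one-dimensional $H_0$ and $H_1$, of weights $\mu$ and $s_i\cdot\mu$, and no other homology. The Hochschild-Serre spectral sequence gives
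$$H_k(\n,V(\Lambda))_\mu\cong H_{k+1}(\n,V(\Lambda))_{s_i\cdot\mu}\qquad(\mu(h_i)\ge0),$$
and shows that there is no homology of weight $\mu$ with $\mu(h_i)=-1$. Every weight of the homology can thus be raised to a dominant one. With (2), this proves (b) for $J=\emptyset$.

{\bf Step 4.} Apply this result to $\g_J$. If $X$ is an integrable $\g_J$-module in category $\mathcal O$, then by local composition series $H_p(\n_J,X)$ has no $J$-dominant weight for $p>0$. So $X\mapsto X/\n_JX$ is exact on such modules. By contravariant duality, so is the functor of singular vectors. Hence $X$ is generated by singular vectors, and it is semisimple by (a).

This applies to $H_k(\g_-^{(J)},V(\Lambda))$, which is a direct sum of such modules. By the Hochschild-Serre spectral sequence, its highest weights are the $J$-dominant weights of $H_k(\n,V(\Lambda))$. Finally, $w\cdot(\Lambda-\beta)$ is $J$-dominant exactly when $w\in W(J)$. \qed

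\begin{cor}
The conjecture of {\rm\cite[Section 6]{KK}} holds. For every Borcherds-Cartan matrix and every $\Lambda\in P^+$,
$$\ch V(\Lambda)=\ch M(0)\sum_{w\in W,\ \beta\in\Phi^+(\Lambda)}(-1)^{l(w)+|\beta|}\varepsilon(\beta)\,e^{w\cdot(\Lambda-\beta)},$$
and $\g$ has no nonzero ideal meeting $\h$ trivially.
\end{cor}

\pf The conjecture is the case $\Lambda=0$ of (b), and the formula follows from the Euler-Poincar\'e principle. The negative part of such an ideal kills the highest weight vector of every $V(\Lambda)$. By (a), $V(\Lambda)$ agrees with $M(\Lambda)$ at any given depth when the $\Lambda(h_i)$ are large. So the negative part is zero, and by symmetry so is the positive part. \qed

\section{Orbit Lie Superalgebras and Supertrace Formula}

We call an even automorphism $g$ of $\g$ {\it graded} if $g(h_i)=h_{\sigma i}$ and $g(d_i)=d_{\sigma i}$ for some permutation $\sigma$ of $I$. Then $\sigma$ preserves $A$, and $g$ maps $\g_{-\alpha_i}$ onto $\g_{-\alpha_{\sigma i}}$ by an arbitrary linear isomorphism. If $\Lambda$ is $\sigma$-invariant, then $g$ acts on $X=M(\Lambda)$ and on $X=V(\Lambda)$, fixing the highest weight vector, which we take to be even. We use the normalized {\it generalized supercharacter}
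$$\sch_gX=\sum_{\sigma\beta=\beta}\str(g|X[\beta])\,E^{-\beta},\qquad E^\beta E^{\beta'}=E^{\beta+\beta'}.$$

Let $O$ be a finite $\sigma$-orbit in $I$. Put $\epsilon_O=1$ if $a_{jk}=0$ for all distinct $j,k\in O$. Put $\epsilon_O=2$ if $O$ consists of real indices and its diagram is a disjoint union of copies of $A_2$. Let $\breve I$ be the set of orbits of these two kinds. By the classification of finite type diagrams, it contains every orbit of real indices that generates a finite subgroup of $W$.

The {\it orbit Lie superalgebra} $\breve\g$ has the index set $\breve I$ and the matrix
$$\breve a_{OO'}=\epsilon_{O'}\sum_{k\in O'}a_{jk}\qquad(j\in O).$$
This matrix satisfies the conditions of Section 2, and $\breve a_{OO}=a_{jj}$. We choose $j\in O$ and identify $\breve\g_{-\alpha_O}$ with $\g_{-\alpha_j}$, including its parity. Let $\breve g$ be the automorphism of $\breve\g$ that fixes the Cartan subalgebra and acts on $\breve\g_{-\alpha_O}$ as $g^{\epsilon_O|O|}$. Put
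$$\breve\Lambda(h_O)=\Lambda(h_j),\qquad\phi(\alpha_O)=\epsilon_O\sum_{k\in O}\alpha_k,\qquad\phi(E^\delta)=E^{\phi(\delta)}.$$
Let $\varpi$ be the character of the root lattice of $\breve\g$ with $\varpi(\alpha_O)=\str(\breve g|\breve\g_{-\alpha_O})$ for real $O$, and $\varpi(\alpha_O)=1$ for imaginary $O$. For $\Lambda\in P^+$, define
\begin{equation}\label{numerator}
\cN_g(\Lambda)=\sum_{w\in\breve W,\ \beta\in\breve\Phi^+(\breve\Lambda)}(-1)^{l(w)+|\beta|}\,\varpi(\delta)\str(\breve g|C(\beta))\,E^{-\phi(\delta)},
\end{equation}
where $\delta=\breve\Lambda-w\cdot(\breve\Lambda-\beta)$.

\begin{thm}\label{orbit}
Let $g$ be a graded automorphism of any generalized Kac-Moody superalgebra, and let $\Lambda\in P^+$ be $\sigma$-invariant. Then
\begin{align*}
\sch_gV(\Lambda)&=\cN_g(\Lambda)/\cN_g(0)=\phi\bigl(\sch_{\breve g}\breve V(\breve\Lambda)\bigr),\\
\sch_gM(\Lambda)&=1/\cN_g(0)=\phi\bigl(\sch_{\breve g}\breve M(\breve\Lambda)\bigr).
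\end{align*}
In particular, if $g$ is a Dynkin diagram automorphism, then $\breve g=1$, and these are the ordinary supercharacters of the orbit Lie superalgebra.
\end{thm}

\pf For $\sigma$-invariant $\delta\in Q$, put
$$c(\delta)=\sum_k(-1)^k\str\bigl(g|H_k(\n,V(\Lambda))[\delta]\bigr).$$
By the Euler-Poincar\'e principle, $\sum c(\delta)E^{-\delta}=\sch_gV(\Lambda)/\sch_gM(\Lambda)$. It suffices to prove that this series equals $\cN_g(\Lambda)$. Indeed, the case $\Lambda=0$ then determines $\sch_gM(\Lambda)$, and the same result applies to the pair $(\breve\g,\breve g)$.

We repeatedly use the following standard fact. If $g$ permutes $N$ tensor factors cyclically, then its supertrace is the supertrace of $g^N$ on one factor. The same is true for alternating supertraces on complexes.

Let $O\in\breve I$ be real, let $j\in O$, and put $k=(\Lambda-\delta)(h_j)$. We claim that
\begin{equation}\label{rec}
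c\bigl(\delta+(k+1)\phi(\alpha_O)\bigr)=-\varpi(\alpha_O)^{k+1}c(\delta)\quad(k\ge0),\qquad c(\delta)=0\quad(k=-1).
\end{equation}
By the Hochschild-Serre spectral sequence, we may compute $c$ from the $\n_O$-homology of the semisimple $\g_O$-modules $H_q(\g_-^{(O)},V(\Lambda))$. Only the isotypic components with $\sigma$-invariant highest weight $\mu$ contribute to the traces. The only invariant weights of $H_*(\n_O,V_O(\mu))$ are $\mu$ and $w_O\cdot\mu=\mu-(k+1)\phi(\alpha_O)$, where $w_O$ is the longest element of $W_O$ and $k=\mu(h_j)$. By the fact just recalled, the contribution of the latter weight can be computed on one connected component of $O$.

If $\epsilon_O=1$, it is represented by $f_j\otimes f_j^kv$ in degree $1$, which contributes $-\varpi(\alpha_O)^{k+1}$. If $\epsilon_O=2$, it is represented in degree $3$ by
$$f_1\wedge f_2\wedge[f_1,f_2]\otimes f_1^kf_2^{2k}f_1^kv,\qquad\text{where }f_1^kf_2^{2k}f_1^kv=f_2^kf_1^{2k}f_2^kv.$$
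The automorphism $g^{|O|/2}$ sends $f_1$ to $af_2$ and $f_2$ to $a'f_1$ for some scalars $a,a'$. It multiplies this class by $(aa')^{2k+2}=\varpi(\alpha_O)^{k+1}$. This proves (\ref{rec}).

The coefficients of (\ref{numerator}) also satisfy (\ref{rec}), by the substitution $w\mapsto s_Ow$. By induction on the height of $\delta$, it remains to compare the two series when $(\Lambda-\delta)(h_j)\ge0$ for all $j$ in the real orbits of $\breve I$. In (\ref{numerator}), only $w=1$ contributes to such $\delta$.

If $c(\delta)\ne0$, then $\Lambda-\delta=w\cdot(\Lambda-\beta)$ by Theorem \ref{kostant}. The real indices $i$ with $(\Lambda-\delta)(h_i)<0$ form the left descent set of $w$. This set is $\sigma$-stable and generates a finite group, so it is a union of orbits in $\breve I$. It is therefore empty, and $w=1$.

Thus $\delta$ is an invariant element of $\Phi^+(\Lambda)$. These elements are exactly the $\phi(\beta)$ with $\beta\in\breve\Phi^+(\breve\Lambda)$. The homology at depth $\phi(\beta)$ is $C(\phi(\beta))\otimes v$, and $g$ permutes its factors cyclically along each orbit. So $c(\phi(\beta))=(-1)^{|\beta|}\str(\breve g|C(\beta))$, as required. \qed

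\noindent{\it Remark.} It is essential to apply $\phi$ to supercharacters. Consider the exchange of the two factors of $osp(1|2)\oplus osp(1|2)$, with $\Lambda(h_1)=\Lambda(h_2)=2$. Its traces on the three invariant weight spaces are $1,-1,1$. These are the superdimensions, not the dimensions, of the weight spaces of $\breve V(\breve\Lambda)$. The substitution in \cite[Theorem 9.3]{KK} has to be understood in this way.

\medskip
Finally, let $G$ be a group of graded automorphisms with finite orbits on $I$. Let $J$ be a finite $G$-stable set of real indices, possibly empty. Identify the simple roots within each $G$-orbit. This grades $\g_-^{(J)}$ by the free abelian semigroup $\Gamma$ on $I/G$, with finite dimensional $G$-stable components $\g^{(J)}_{-\alpha}$. Let $\cN^J_g(0)$ be the series (\ref{numerator}) for $\g_J$. After projecting the exponents to $\Gamma$, define the numbers $t_g(\tau)$ by
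$$\cN_g(0)/\cN_g^J(0)=1-\sum_{\tau\in\Gamma}t_g(\tau)E^{-\tau}.$$

\begin{thm}\label{supertrace}
For any generalized Kac-Moody superalgebra, and for all $g\in G$ and $\alpha\in\Gamma$,
$$\str(g|\g^{(J)}_{-\alpha})=\sum_{d|\alpha}\frac{\mu(d)}d\sum_{s}\frac{(|s|-1)!}{s!}\prod_\tau t_{g^d}(\tau)^{s_\tau}.$$
Here $\mu$ is the M\"obius function, $s=(s_\tau)$ runs over the families of nonnegative integers with $\sum s_\tau\tau=\alpha/d$, and $|s|=\sum s_\tau$, $s!=\prod s_\tau!$.
\end{thm}

\pf By the Poincar\'e-Birkhoff-Witt theorem and Theorem \ref{orbit},
$$\prod_{\alpha\in\Gamma}\exp\Bigl(-\sum_{k\ge1}\frac1k\str(g^k|\g^{(J)}_{-\alpha})E^{-k\alpha}\Bigr)=\frac{\sch_gU(\n_J)}{\sch_gU(\n)}=1-\sum_\tau t_g(\tau)E^{-\tau}.$$
Take logarithms and apply M\"obius inversion, as in Section 2 of \cite{KK}. \qed

\end{document}
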